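# Sharp efficiency bounds and efficient estimation for the stable Cox–Ingersoll–Ross process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe at high frequency a Cox–Ingersoll–Ross process driven by a Brownian motion and a spectrally positive $\alpha$-stable process, $1<\alpha<2$. We prove local asymptotic mixed normality of the exact likelihood for the volatility, the jump scale and $\alpha$. We construct an estimator that attains the resulting bound in both rate and variance. No Feller condition is needed. In the ergodic case, no condition linking the sampling step and the time horizon is needed either, and under the strict Feller condition the results hold jointly for all five parameters.

## 1. Introduction

The stable CIR process is the nonnegative solution of
$$dX_t=(a-bX_t)\,dt+\sigma X_t^{1/2}dB_t+\delta^{1/\alpha}X_{t-}^{1/\alpha}dL^\alpha_t, \tag{1.1}$$
where $X_0>0$ is fixed, $a,\sigma,\delta>0$, $b\in\mathbb R$ and $1<\alpha<2$. The process $L^\alpha$ is independent of the Brownian motion $B$. It is the compensated stable process with Lévy measure $c_\alpha z^{-1-\alpha}1_{z>0}\,dz$, where $c_\alpha=\alpha(\alpha-1)/(\Gamma(2-\alpha)|\cos(\pi\alpha/2)|)$. We observe $X_0,X_h,\dots,X_{nh}$, with $h=h_n\to0$.

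### Previous results

The best result we know for this model is due to Bayraktar and Clément [4]. For $a>\sigma^2$ and $nh=1$, they prove that a system of moment equations for $(\sigma^2,\delta,\alpha)$ has a consistent root.

- Its rate for $\alpha$ is $n^{\alpha/4}(\log n)^{-p\alpha/2}$, with $p>1/2$.
- Its asymptotic variance for $\sigma^2$ is $4\sigma^4$.
- Uniqueness of the root is proved when $\alpha$ is known.
- The ergodic version also requires $\sqrt n\,h^{1/\alpha+\alpha/4-1/2-\varepsilon}\to0$.

For Lévy processes with Brownian and stable parts, Aït-Sahalia and Jacod [2] found the marginal optimal rates, and Mies [15] introduced the moment method. Bayraktar and Clément [5] then proved local asymptotic normality (LAN) for a Brownian motion plus a *symmetric* stable process. The rate matrix is non-diagonal and gives the rate $(n/\log n)^{\alpha/4}$ for $\alpha$. They also attain this rate on a fixed window for equations with symmetric jumps and smooth noise coefficients bounded away from zero. These hypotheses exclude (1.1). For those equations they prove no lower bound, and efficiency is stated as a conjecture.

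The pure-jump case $\sigma=0$ is treated in [6]. Estimation of $b$ from a continuous record is treated in [3]. For the CIR diffusion without jumps and with known $\sigma$, Ning [16] proved LAN for $(a,b)$ when $2a>\sigma^2$, $b>0$, $h\to0$ and $nh\to\infty$.

### What is new

1. **A sharp lower bound.** We prove local asymptotic mixed normality (LAMN) for the exact likelihood of (1.1). To our knowledge, this is the first such result for an equation with state-dependent coefficients, both Brownian and stable noise, and unknown index.
2. **An efficient estimator.** Its rate for $\alpha$ is $(n/\log n)^{\alpha/4}$, with the optimal constant. Its variance for $\sigma^2$ is $2\sigma^4$. The root is selected from the data, with all parameters unknown.
3. **Weaker assumptions.** The condition $a>\sigma^2$ becomes $a>0$, so the process may hit zero. The ergodic condition linking $n$ and $h$ is removed.
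4. **The drift.** In the ergodic case with $2a>\sigma^2$, we obtain LAN and efficient estimation for all five parameters.

The proof bounds the $L^1$ norm of the exact transition density at *complex* parameter values and converts these bounds into Fisher information bounds. It uses the affine structure of (1.1), so it does not settle the conjecture of [5] for the equations considered there. Our cutoffs are chosen for the proofs and are not tuned for finite samples.

## 2. Results

### Notation

Put $s=\sigma^2$, $\gamma=\delta c_\alpha/\alpha$ and $\Gamma_\alpha=\alpha\Gamma(-\alpha)>0$. Jumps larger than $z$ occur at rate $\gamma X_tz^{-\alpha}$. The parameter is
$$\theta=(a,b,s,\gamma,\alpha)\in\Theta=(0,\infty)\times\mathbb R\times(0,\infty)^2\times(1,2).$$
The process $X$ is a continuous-state branching process with immigration [10]. By [9, Theorem 2.7], for $\Re\lambda\ge0$,
$$E_xe^{-\lambda X_t}=\exp\Big(-xv_t-a\int_0^tv_{t'}dt'\Big),\qquad \dot v=-R(v),\quad v_0=\lambda, \tag{2.1}$$
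where $R(v)=bv+\frac s2v^2+\gamma\Gamma_\alpha v^\alpha$ and $\Re v_t\ge0$.

Set
$$T=nh,\qquad \ell=\log(1/h),\qquad k=\sqrt{s(2-\alpha)},\qquad G=[e^{-\sqrt\ell},e^{\sqrt\ell}],$$
$$\rho=\log\gamma-\tfrac\alpha2\log(h\ell),\qquad \nu=he^\rho,\qquad N=n\nu=\gamma T(h\ell)^{-\alpha/2}.$$
We use the coordinates $\vartheta=(a,b,s,\rho,\alpha)$. They absorb the non-diagonal normalisation found in [5], so the rate matrix becomes
$$D_n=\operatorname{diag}(T,T,n,N,N)^{-1/2}.$$
With $\mathsf L=\log(k\sqrt x)$, define the block-diagonal matrix
$$\mathcal J(x)=\operatorname{diag}\left(\frac1s\begin{pmatrix}1/x&-1\\-1&x\end{pmatrix},\ \frac1{2s^2},\ \frac{x^{1-\alpha/2}}{k^\alpha}\begin{pmatrix}1&-\mathsf L\\-\mathsf L&\mathsf L^2+\alpha^{-2}\end{pmatrix}\right).$$
Write
$$x_i=X_{(i-1)h},\qquad Z_i=\frac{X_{ih}-x_i}{\sqrt{x_ih}},\qquad \mu_n=\frac1n\sum_{i=1}^n\delta_{x_i}.$$

We consider three regimes. Each has a limit measure $\mu$ and a set $\mathsf I$ of coordinates of interest.

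| Regime | Assumptions | $\mu$ | $\mathsf I$ |
|---|---|---|---|
| (F) | $T$ fixed | $T^{-1}\int_0^T\delta_{X_t}dt$ | $\{3,4,5\}$ |
| (E) | $T\to\infty$, $b>0$ | stationary law $\pi$ | $\{3,4,5\}$ |
| (E+) | $T\to\infty$, $b>0$, $2a>s$ | $\pi$ | $\{1,\dots,5\}$ |

In the statements below, vectors and matrices are restricted to $\mathsf I$ and evaluated at the true value $\vartheta_0$. Vectors in $\mathbb R^{\mathsf I}$ are padded with zeros when necessary.

Let $J=\mu(\mathcal J)$ and $J_n=\mu_n(\mathcal J1_G)$. Let $V_n$ be $D_n$ times the $\vartheta$-gradient of the exact log-likelihood, where densities are differentiated in $L^1$. Let $\mathcal N$ be a standard Gaussian vector independent of $X$.

**Theorem 1 (LAMN).** *In each regime, $J$ is a.s. finite and positive definite. For every bounded sequence $u_n\in\mathbb R^{\mathsf I}$,*
$$\log\frac{dP^n_{\vartheta_0+D_nu_n}}{dP^n_{\vartheta_0}}=u_n^\top V_n-\tfrac12u_n^\top J_nu_n+o_P(1).$$
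*Moreover, $J_n\to J$ in probability and $V_n\Rightarrow J^{1/2}\mathcal N$. In (F) the last convergence is stable.*

### The estimator

**Step 1: preliminary estimates.** We use truncated squares and the two-level counts of [1]. Let $\sum'$ run over the indices with $x_i\in G$, and put $\mathsf C(z)=\sum'1_{Z_i>z}$. Define
$$\tilde s=\frac{\sum'Z_i^21_{|Z_i|\le\ell}}{\sum'1},\qquad \tilde\alpha=\log_2\frac{\mathsf C(\ell^3)}{\mathsf C(2\ell^3)},\qquad \tilde\gamma=\frac{\ell^{3\tilde\alpha}\,\mathsf C(\ell^3)}{\sum'(x_ih)^{1-\tilde\alpha/2}}.$$
Let $\tilde\rho$ and $\tilde k$ be the corresponding values of $\rho$ and $k$.

**Step 2: the threshold.** Put $\tau=\ell^{1/4}(\lceil\ell^{1/4}\tilde k\rceil+2)$. This lies just above the point where the stable tail overtakes the Gaussian tail. The rounding is Le Cam's discretisation device.

**Step 3: exactly centred equations.** Let $\iota=0$ in (E+) and $\iota=1$ otherwise. Define
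$$g(x,z)=1_G(x)\Big(\tfrac{\sqrt x}{x+\iota}\,z1_{|z|\le\tau},\ \ \sqrt x\,z1_{|z|\le\tau},\ \ z^21_{|z|\le\tau},\ \ 1_{\tau<z\le\ell^4},\ \ \log\big(z\sqrt{x/\ell}\big)1_{\tau<z\le\ell^4}\Big).$$
Let $f_\vartheta(x,\cdot)$ be the exact density of $Z_i$ given $x_i=x$, which is determined by (2.1). Consider the martingale estimating equations (cf. [7])
$$\sum_{i=1}^n\Big[g(x_i,Z_i)-\int g(x_i,z)f_\vartheta(x_i,z)\,dz\Big]=0. \tag{2.2}$$
In (F), keep only the last three equations and freeze $(a,b)=(1,0)$, whatever the true drift is. In (E) and (E+), use all five equations.

Consider the solutions for which each of $s,\rho,\alpha$ lies within $1/\ell$ of its preliminary estimate. Let $\hat\vartheta_n$ be the one that minimises $a+1/a+|b|$. If these rules do not define a unique point, use a fixed default value.

**Theorem 2 (efficient estimation).** *In each regime, the rules above define a unique point with probability tending to one, and*
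$$D_n^{-1}(\hat\vartheta_n-\vartheta_0)=J^{-1}V_n+o_P(1)\ \Rightarrow\ J^{-1/2}\mathcal N.$$
*In (F) the convergence is stable.*

**Corollary.** *Let $w\ge0$ be a bounded continuous loss with convex symmetric sublevel sets. Every sequence of estimators $\vartheta_n^*$ satisfies*
$$\lim_{M\to\infty}\liminf_n\sup_{|u|\le M}E_{\vartheta_0+D_nu}\,w\big(D_n^{-1}(\vartheta_n^*-\vartheta_0)-u\big)\ \ge\ E\,w(J^{-1/2}\mathcal N),$$
*and $\hat\vartheta_n$ attains equality. Its marginal limits are*
$$\sqrt n(\hat\sigma^2-\sigma^2)\Rightarrow \sqrt2\,\sigma^2\mathcal N_1,\qquad \sqrt N(\hat\alpha-\alpha)\Rightarrow J_*^{-1/2}\mathcal N_2,$$
$$\frac{\sqrt N}{\ell}(\hat\delta-\delta)=-\frac\delta2\sqrt N(\hat\alpha-\alpha)+o_P(1).$$
*Here*
$$J_*=k^{-\alpha}\mu(x^{1-\alpha/2})\Big(\alpha^{-2}+\tfrac14\operatorname{Var}_*(\log x)\Big),$$
*where $\operatorname{Var}_*$ refers to the probability measure proportional to $x^{1-\alpha/2}\mu(dx)$.*

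In (F) and (E), the lower bound holds with the drift known, and the estimator attains it with the drift unknown.

**Conventions.** In Sections 4 and 5, $\theta$ ranges over a compact set $K\subset\Theta$ and $h$ is small. Positive constants $c,C$ depend only on $K$ and may change from line to line. All estimates are uniform in $\theta$ and in the stated range of $x$. For example, $o(1+x)$ means $(1+x)$ times a quantity tending to zero uniformly.

## 3. Two lemmas

The first lemma combines Cauchy's estimates with Glaeser's inequality for nonnegative functions [11]. See [8] for related bounds on the Fisher information of a location family.

**Lemma 3.** *Let $t\mapsto p_t$ be holomorphic from $\{|t|<r\}$ into complex $L^1(\mathbb R)$, with $p_t\ge0$ for real $t$. Then $\dot p_0=0$ a.e. on $\{p_0=0\}$. For every Borel set $B$ and every $f\in L^1$,*
$$\int_B\frac{\dot p_0^2}{p_0}\le\frac{16}{r^2}\sup_{|t|<r}\int_B|p_t-f|.$$

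*Proof.* Rescale so that $r=2$, and call the supremum $M$. Write $p_t=\sum_j c_jt^j$. Cauchy's estimate gives $\int_B|c_j|\le2^{-j}M$ for $j\ge1$. Thus $\Sigma=\sum_{j\ge1}|c_j|$ satisfies $\int_B\Sigma\le M$.

Almost everywhere, $0\le c_0+c_1t+\Sigma t^2$ for all $t\in[-1,1]$. Taking $t=-c_1/(2\Sigma)$ gives $c_1^2\le4\Sigma c_0$. ∎

**Lemma 4.** *Let $A(\xi)=A_1\xi^2+A_2|\xi|^\alpha$ with $A_1>0$ and $A_2\ge0$, and let $\bar y\in\mathbb R$. Let $\Phi$ be holomorphic on the union of the discs $|\lambda-i\xi|<\kappa|\xi|$, $\xi\in\mathbb R\setminus\{0\}$. Suppose that on the disc indexed by $\xi$,*
$$|e^{\lambda\bar y}\Phi(\lambda)|\le M\sqrt{A(\xi)}\,e^{-cA(\xi)}\ \text{ if }|\xi|\le2,\qquad |\Phi(\lambda)|\le M|\xi|^{-c}\ \text{ if }|\xi|\ge1.$$
*Then $\Phi(i\xi)=\int e^{-i\xi z}g(z)\,dz$ for some $g$ with $\|g\|_1\le C(c,\kappa)M$. If $\Phi$ depends holomorphically on parameters, with uniform bounds, then so does $g$.*

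*Proof.* Take a smooth partition of unity $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$, with $\chi$ supported in $\frac12\le|\xi|\le2$. Let $g_j$ have Fourier transform $\chi(2^{-j}\xi)\Phi(i\xi)$.

Apply the Carlson–Beurling inequality $\|g\|_1\le C\|\hat g\|_2^{1/2}\|\hat g'\|_2^{1/2}$ to $g_j$, after translating it by $\bar y$ if $j\le0$. By Cauchy's estimate, applying $\xi\partial_\xi$ preserves the assumed bounds up to a factor $1/\kappa$. Hence
$$\|g_j\|_1\le CM\sqrt{A(2^j)}\,e^{-cA(2^j)/4}\quad(j\le0),\qquad \|g_j\|_1\le CM2^{-cj}\quad(j\ge1).$$
Since $2A(\xi)\le A(2\xi)\le4A(\xi)$, these bounds sum to at most $CM$. Each $g_j$ is holomorphic in the parameters, and the series converges uniformly. ∎

## 4. The transition density at complex parameters

Fix $x\ge0$ and $\theta\in K$. Put
$$y=x/h,\qquad r=\sqrt{h(x+h)},\qquad \Lambda=\ell+\log(1+x).$$
Let $\mathbb D_\kappa$ be the complex polydisc of points $(x',a',b',s',\gamma',\alpha')$ with centre $(x,\theta)$ and radii
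$$\kappa\cdot\big(r,\ 1,\ 1/r,\ 1,\ 1+r^{\alpha-2},\ 1/\Lambda\big).$$
A subscript $[\eta]$, for complex $|\eta|<\kappa/2$, refers to the point
$$x'=x-\eta\bar h,\qquad a'=a+\eta,\qquad\text{where }\bar h=\int_0^he^{bt}dt,$$
with the other parameters unchanged. This curve preserves the mean of $X_h$.

Let $\phi_{m,s}$ be the Gaussian density with mean $m$ and variance $s$, and define
$$q_{m,s,\alpha}(z)=\int_0^\infty\big[\phi_{m,s}(z-w)-\phi_{m,s}(z)+w\phi_{m,s}'(z)\big]\alpha w^{-1-\alpha}dw.$$
Both formulas extend to nearby complex parameters. For imaginary $\zeta$, their transforms $\int e^{-\zeta z}(\cdot)\,dz$ are $e^{-m\zeta+s\zeta^2/2}$ and $\Gamma_\alpha\zeta^\alpha e^{-m\zeta+s\zeta^2/2}$. Write $\phi=\phi_{0,s}$ and $q=q_{0,s,\alpha}$.

For $x\in G$, put
$$\epsilon=\gamma(xh)^{1-\alpha/2},\qquad \epsilon'=\gamma'(xh)^{1-\alpha'/2},\qquad m'=\frac{x'-x}{\sqrt{xh}}-(b'-b)\sqrt{xh}.$$
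On $G$ we have $y=h^{-1+o(1)}$ and $\epsilon=h^{1-\alpha/2+o(1)}$. Since $1<\alpha<2$, this gives
$$(1+x)y^{-1/2}+\epsilon^2\le\epsilon h^c. \tag{4.1}$$

**Proposition 5.** *There is $\kappa>0$ such that, for all $x\ge0$:*

*(i) The law of $X_h$ given $X_0=x$ has a density $p$. There is a holomorphic map $(x',\theta')\mapsto p_{x',\theta'}$ from $\mathbb D_\kappa$ to $L^1$, with norm at most $C$. It equals the transition density when $x'\ge0$ and $\theta'\in\Theta$. At $\gamma'=0$ it does not depend on $\alpha'$.*

*(ii) $\|p_{[\eta]}-p\|_1\le C/(1+y)$.*

*For $x\in G$, let $f_{x',\theta'}(z)=\sqrt{xh}\,p_{x',\theta'}(x+\sqrt{xh}\,z)$ and $f=f_{x,\theta}$. Then:*

*(iii) On the part of $\mathbb D_\kappa$ where $|\gamma'-\gamma|<\kappa$,*
$$\|f_{x',\theta'}-\phi_{m',s'}-\epsilon'q_{m',s',\alpha'}\|_1\le C\epsilon h^c.$$

*(iv) $\|y(f_{[\eta]}-f)+\frac{\eta s}4\phi''\|_1\le C\epsilon$.*

*Proof.* **Step 1: the Riccati equation.** We work with $X_h/h$, which does not change $L^1$ norms. Put
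$$y'=x'/h,\qquad\beta'=b'h,\qquad d'=\gamma'\Gamma_{\alpha'}h^{2-\alpha'},$$
and let $\beta,d$ be the values at the centre. Rescaling (2.1) gives $Ee^{-\lambda X_h/h}=e^{-\Psi}$, where
$$\Psi=y'v_1+a'\int_0^1v_t\,dt,\qquad v_t=e^{-\beta't}/w_t,$$
$$\dot w_t=\tfrac{s'}2e^{-\beta't}+d'e^{-(\alpha'-1)\beta't}w_t^{2-\alpha'},\qquad w_0=1/\lambda. \tag{4.2}$$
In this proof $v$ denotes the rescaled solution. We take these formulas, with principal powers, as the definition of $\Psi$ at complex parameters.

Fix a real $\xi\ne0$, and let $\Omega_\kappa=\mathbb D_\kappa\times\{|\lambda-i\xi|<\kappa|\xi|\}$. We have $|\beta|\le Ch$ and $d\asymp h^{2-\alpha}$. On $\Omega_\kappa$,
$$|y'-y|\le\kappa\sqrt{1+y},\qquad |\beta'-\beta|\le\frac\kappa{\sqrt{1+y}},\qquad |d'|\le Cd+C\kappa(1+y)^{\alpha/2-1}. \tag{4.3}$$

Let $w_t^0=1/(i\xi)+st/2$ and $W_t=t+1/|\xi|$. Then $\Re w_t^0\ge0$ and $|w^0_t|\asymp W_t$. As long as $|w_t-w_t^0|\le|w_t^0|/2$, we have $|\arg w_t|\le2\pi/3$ and $|w_t^{2-\alpha'}|\le C(1+W_t)$. Integrating (4.2) then gives
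$$|w_t-w_t^0|\le C(\kappa+|\beta'|+|d'|)W_t.$$
For a small $\kappa=\kappa_0$ and small $h$, the right side is at most $|w_t^0|/4$. So on $\Omega_{\kappa_0}$ the solution exists on $[0,1]$, is holomorphic in all variables, and satisfies $|w_t|\asymp W_t$. By local uniqueness, at admissible real parameters and imaginary $\lambda$ it is the solution given by (2.1).

**Step 2: upper bounds on $\Omega_{\kappa_0}$.** For $|\xi|\ge1$, the bound $|v_t|\le C/W_t$ gives
$$|\Psi|\le C(1+y+\log|\xi|). \tag{4.4}$$

Now let $|\xi|\le2$, and put
$$Q=\xi^2+|d'||\xi|^{\Re\alpha'},\qquad A=(1+y)(\xi^2+d|\xi|^\alpha).$$
Here $|\lambda w_t|\asymp1$ and $|\dot w_t|\le CQ/\xi^2$. Therefore
$$v_t-e^{-\beta't}\lambda=-\lambda^2\Big(w_t-\frac1\lambda\Big)\frac{e^{-\beta't}}{\lambda w_t}=O(Q). \tag{4.5}$$

We claim that $(1+y)Q\le C(A+\sqrt A)$. Choose $C_0$ with $C_0(\Re\alpha'-1)\ge1$ throughout the polydisc.

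- If $|\xi|\le(1+y)^{-C_0}$, then $(1+y)|\xi|^{\Re\alpha'}\le|\xi|\le\sqrt A$.
- Otherwise $|\log|\xi||\le C\Lambda$, so $|\xi|^{\Re\alpha'}\asymp|\xi|^\alpha$. Then (4.3) gives $(1+y)|d'||\xi|^\alpha\le C(A+A^{\alpha/2})$.

This proves the claim. With $\bar y=ye^{-\beta}$, write
$$F:=\Psi-\lambda\bar y=\lambda(y'e^{-\beta'}-\bar y)+y'(v_1-e^{-\beta'}\lambda)+a'\int_0^1v_t\,dt.$$
By (4.3), $|y'e^{-\beta'}-\bar y|\le C\sqrt{1+y}$. Hence
$$|F|\le C(A+\sqrt A). \tag{4.6}$$

**Step 3: lower bounds.** At the centre of $\Omega_{\kappa_0}$ we know that $\Re w_t\ge0$, so $\Re w_t^{2-\alpha}\ge c|w_t|^{2-\alpha}$. Equation (4.2) then gives
$$\Re w_t\ge ct(1+d|\xi|^{\alpha-2}),\qquad \Re v_t\ge ct(1+d|\xi|^{\alpha-2})/W_t^2.$$
Thus, at the centre, $\Re F\ge cA-C$ for $|\xi|\le2$, and $\Re\Psi\ge c(y+\log|\xi|)$ for $|\xi|\ge1$. The logarithm comes from $a\int_0^1 tW_t^{-2}dt$ and needs only $a>0$.

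By the Schwarz lemma, a holomorphic function bounded by $M$ on $\Omega_{\kappa_0}$ differs from its central value by at most $2M\kappa/\kappa_0$ on $\Omega_\kappa$. Apply this with (4.4) and (4.6). For sufficiently small $\kappa$, on $\Omega_\kappa$,
$$|e^{-F}|\le Ce^{-cA}\quad(|\xi|\le2),\qquad |e^{-\Psi}|\le Ce^{-cy}|\xi|^{-c}\quad(|\xi|\ge1). \tag{4.7}$$

**Step 4: proof of (i) and (ii).** Let $\Psi_*(\lambda)$ be $\Psi$ at $(x,\theta)$. By (4.7) and the proof of Lemma 4, the dyadic pieces of $e^{-\Psi_*}$ with $j\ge1$ are summable in $L^1$. The remaining part is the transform of a probability measure convolved with a Schwartz function. So $p$ exists.

We use the inequality
$$|e^{-z}-e^{-z'}|\le|z-z'|\max(|e^{-z}|,|e^{-z'}|).$$
With (4.6) and (4.7), it shows that $e^{-\Psi}-e^{-\Psi_*}$ satisfies the hypotheses of Lemma 4 with $M=C$. When $\gamma'=0$, equation (4.2) does not involve $\alpha'$. This proves (i).

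For (ii), the choice of $\bar h$ cancels the terms linear in $\lambda$:
$$\Psi_{[\eta]}-\Psi_*=\eta\Big[\int_0^1(v_t-e^{-\beta t}\lambda)\,dt-\frac{\bar h}h(v_1-e^{-\beta}\lambda)\Big]. \tag{4.8}$$
For $|\xi|\le2$ this is $O(A/(1+y))$, by (4.5). For $|\xi|\ge1$, use (4.7) and $e^{-cy}\le C/(1+y)$. Lemma 4 gives (ii).

**Step 5: proof of (iii) and (iv).** Let $x\in G$ and $|\gamma'-\gamma|<\kappa$. Put $\zeta=\sqrt y\,\lambda$ and $u=\sqrt y\,|\xi|$. Then $m'$ is bounded, $|\epsilon'|\le C\epsilon$ and $|\beta'|\le Cy^{-1/2}$. We apply Lemma 4 with centre $y$ and $A=u^2$.

For $|\xi|\ge1$ we have $|e^{-\lambda y}|\le e^{\kappa u^2}$. For small $\kappa$, all the transforms occurring in (iii) and (iv) are therefore $O(ye^{-cy}|\xi|^{-c})$, which is negligible.

Let $|\xi|\le2$. Then $yQ\le Cu(1+u)$ and $Q/|\xi|\le Cy^{-1/2}(1+u)$. Integrating along $t\mapsto w_t$ shows that
$$w_t^{2-\alpha'}=\lambda^{\alpha'-2}\big(1+O(Q/|\xi|)\big),\qquad (\lambda w_t)^{-1}=1+O(Q/|\xi|).$$
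Insert these in (4.2) and (4.5) to get
$$y(v_t-e^{-\beta't}\lambda)=-t\big(\tfrac{s'}2\zeta^2+\epsilon'\Gamma_{\alpha'}\zeta^{\alpha'}\big)+O\big(y^{-1/2}u(1+u)^2\big). \tag{4.9}$$
Also, $y'e^{-\beta'}-y=\sqrt y\,m'+O(1+x)$. Consequently
$$\Psi-\lambda y=m'\zeta-\tfrac{s'}2\zeta^2-\epsilon'\Gamma_{\alpha'}\zeta^{\alpha'}+O\big((1+x)y^{-1/2}u(1+u)^2\big).$$
The explicit part on the right has real part at least $cu^2-C$. So does the left side, by (4.7) and $|\lambda(y-\bar y)|\le Cu$. Exponentiate, expand to first order in $\epsilon'$, and use (4.1):
$$e^{\lambda y-\Psi}=e^{-m'\zeta+s'\zeta^2/2}\big(1+\epsilon'\Gamma_{\alpha'}\zeta^{\alpha'}\big)+O\big(\epsilon h^c\,ue^{-cu^2}\big).$$
Lemma 4 gives (iii).

Finally, (4.8) and (4.9) give $y(\Psi_{[\eta]}-\Psi_*)=\frac{\eta s}4\zeta^2+O(\epsilon u(1+u)^2)$. Hence
$$ye^{\lambda y}\big(e^{-\Psi_{[\eta]}}-e^{-\Psi_*}\big)=-\tfrac{\eta s}4\zeta^2e^{s\zeta^2/2}+O\big(\epsilon ue^{-cu^2}\big),$$
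and Lemma 4 gives (iv). ∎

## 5. The score of one transition

### Bounds for every starting point

For a coordinate $v$ of $(x,\theta)$, let $\mathcal I_v=\int(\partial_vp)^2/p$.

**Lemma 6.** *For every $x\ge0$,*
$$\mathcal I_a\le\frac{Ch}{x+h},\quad \mathcal I_b\le Ch(x+h),\quad \mathcal I_s\le C,\quad \mathcal I_\gamma\le Cr^{2-\alpha},\quad \mathcal I_\alpha\le C\Lambda^2r^{2-\alpha}.$$

*Proof.* Lemma 3 and Proposition 5(i) give $\mathcal I_a,\mathcal I_s,\mathcal I_\gamma\le C$, $\mathcal I_b\le Cr^2$ and $\mathcal I_\alpha\le C\Lambda^2$. For $x\ge h$ they also give $\mathcal I_x\le C/r^2$.

For $x\ge h$, write $\partial_a=\partial_\eta+\bar h\,\partial_{x'}$. By Lemma 3 and Proposition 5(ii), the information in the direction $\eta$ is at most $C/(1+y)$. So $\mathcal I_a\le Ch/(x+h)$. For $x<h$, this bound follows from $\mathcal I_a\le C$.

It remains to treat $\gamma$ and $\alpha$ when $r$ is small. Cauchy's estimate then gives $\|\partial_{\gamma'}p_{x,\theta'}\|_1\le Cr^{2-\alpha}$ on a disc containing both $0$ and $\{|\gamma'-\gamma|<\kappa\}$. So, for $|\gamma'-\gamma|<\kappa$, the density is within $Cr^{2-\alpha}$ of its value at $\gamma'=0$. That value does not depend on $\alpha'$. Use it as $f$ in Lemma 3. ∎

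### Expansions for $x\in G$

Let $\bar q(z)=(1+z)^{-2}$ for $z\ge0$, and $\bar q(z)=e^{-cz^2}$ for $z<0$. Uniformly for $\alpha'$ in a fixed complex neighbourhood of $\alpha$,
$$|q_{0,s,\alpha'}|\le C\bar q,\qquad q_{0,s,\alpha'}(z)=\alpha'z^{-1-\alpha'}\big(1+O(1/z)\big)\quad(z\ge2). \tag{5.1}$$
Indeed, up to $O(e^{-cz^2})$, the defining integral equals $\int_1^\infty\phi(z-w)\alpha'w^{-1-\alpha'}dw$. This is bounded, and it is $O(e^{-cz^2})$ for $z<0$. For $z\ge2$, restrict the integral to $|w-z|\le z/2$, where $(w/z)^{-1-\alpha'}=1+O(|w-z|/z)$. The rest is again $O(e^{-cz^2})$.

Introduce the derivatives
$$\partial_1=\sqrt{x/h}\,\partial_a,\quad \partial_2=-(xh)^{-1/2}\partial_b,\quad \partial_3=\partial_s,\quad \partial_4=\gamma\partial_\gamma,\quad \partial_5=\partial_\alpha+\tfrac12\log(h\ell)\,\gamma\partial_\gamma.$$
The last two are the derivatives in $\rho$ and $\alpha$ in the coordinates $\vartheta$. Put
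$$e_1=e_2=\frac zs,\qquad e_3=\frac{z^2-s}{2s^2},\qquad e_4=1,\qquad e_5=\frac1\alpha-\log\big(z\sqrt{x/\ell}\big).$$
We have $\epsilon=e^\rho xh(\ell/x)^{\alpha/2}$. So (5.1) and Cauchy's estimate give, for $j=4,5$,
$$|\partial_j(\epsilon q)|\le C\ell\epsilon\bar q,\qquad \partial_j\log(\epsilon q)=e_j+O(1/z)\quad(z\ge C). \tag{5.2}$$

Proposition 5 and Cauchy's estimate give the following expansions in $L^1$:
$$\begin{aligned}f&=\phi+\epsilon q+O(\epsilon h^c),\\ \partial_jf&=e_j\phi+O(\epsilon)&&(j\le3),\\ \partial_jf&=\partial_j(\epsilon q)+O(\epsilon h^c)&&(j=4,5).\end{aligned}\tag{5.3}$$
Proposition 5 and Lemma 3 give, for every Borel set $B$,
$$\int_B\frac{(\partial_jf)^2}f\le\begin{cases}C\int_Be^{-cz^2}dz+C\epsilon,&j\le3,\\[2pt] C\ell^2\epsilon\big(\int_B\bar q+h^c\big),&j=4,5.\end{cases} \tag{5.4}$$
For $j=1$, both statements use $\partial_1=\sqrt y\,\partial_\eta+(\bar h/h)\sqrt{xh}\,\partial_{x'}$. Part (iv) handles the first term and part (iii) the second. For $j=4,5$ in (5.4), subtract $\phi$ when applying Lemma 3.

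Call a threshold $\tau$ *admissible* for $\theta$ if $\frac12\ell^{-1/4}\le\tau/\sqrt\ell-k\le5\ell^{-1/4}$. We have $k^2/(2s)=1-\alpha/2$, and $h^{1-\alpha/2}\le C\epsilon e^{\sqrt\ell}$ on $G$. So an admissible threshold satisfies
$$\phi(\tau)+\int_\tau^\infty z^4\phi\le C\epsilon\,e^{-c\ell^{3/4}}. \tag{5.5}$$
We will also use
$$\epsilon\ell^{-\alpha/2}(1+\log^2x)=\nu x^{1-\alpha/2}(1+\log^2x)\le C\nu(1+x). \tag{5.6}$$

### Approximation of the score

The normalised score $S=\sqrt nD_n\nabla_\vartheta\log p$, with $D_n$ evaluated at $\theta$, is
$$S=f^{-1}\big(x^{-1/2}\partial_1f,\ -x^{1/2}\partial_2f,\ \partial_3f,\ \nu^{-1/2}\partial_4f,\ \nu^{-1/2}\partial_5f\big).$$
It has mean zero. We compare it with
$$\psi=1_G(x)\Big(\frac{z1_{|z|\le\tau}}{s\sqrt x},\ -\frac{\sqrt x\,z1_{|z|\le\tau}}s,\ \frac{z^21_{|z|\le\tau}}{2s^2},\ \frac{e_41_{\tau<z\le\ell^4}}{\sqrt\nu},\ \frac{e_51_{\tau<z\le\ell^4}}{\sqrt\nu}\Big).$$
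Put $\omega_1=1/x$, and $\omega_j=1+x$ for $j\ge2$. In the next proposition, expectations refer to $Z\sim f$.

**Proposition 7.** *Uniformly over admissible thresholds:*

*(a) For $x\notin G$, $ES_j^2\le C\omega_j$.*

*(b) For $x\in G$, both $\operatorname{Cov}(\psi)$ and $E[\psi S^\top]$ equal $\mathcal J(x)+o(1+x)$.*

*(c) For $x\in G$ and $j\ge3$, $E|\psi_j|\le C$ and $|E[\psi_jZ]|\le h^c$.*

*(d) For $x\in G$, $\operatorname{Var}(S_j-\psi_j)=o(\omega_j)$.*

*Proof.* (a) For $j\le3$, this is Lemma 6. For $j=4,5$, that lemma gives $ES_j^2\le C\Lambda^2\ell(x+h)^{1-\alpha/2}$. This is bounded when $x<e^{-\sqrt\ell}$. When $x>e^{\sqrt\ell}$, we have $\ell\le\log^2x$, so it is at most $Cx$.

(b) For entries with both indices at most 3, replace $f$ by $\phi$, replace $\partial_lf$ by $e_l\phi$, and remove the truncation. By (5.3) and (5.5), the error is at most $\epsilon h^{-o(1)}$. The Gaussian integrals give the first two blocks of $\mathcal J$.

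Each of $\int_\tau^\infty f$, $\int_\tau^\infty|\partial_lf|$, $\|\partial_4f\|_1$ and $\|\partial_5f\|_1$ is $O(\ell\epsilon)$. So the entries with exactly one index in $\{4,5\}$ are bounded by
$$\nu^{-1/2}\epsilon h^{-o(1)}\le h^c.$$
The same bound holds for $E|\psi_j|$ and $E|\psi_jZ|$ when $j=4,5$.

For $j,l\in\{4,5\}$, formulas (5.1)–(5.3), (5.5) and (5.6) show that both entries equal
$$\frac\epsilon\nu\int_\tau^{\ell^4}e_je_l\,\alpha z^{-1-\alpha}dz+o(1+x)=x^{1-\alpha/2}\int_k^\infty e_je_l\,\alpha t^{-1-\alpha}dt+o(1+x).$$
Here $z=t\sqrt\ell$, so $e_5=1/\alpha-\mathsf L-\log(t/k)$. Under the normalised measure, $\log(t/k)$ is exponential with rate $\alpha$. This gives the last block of $\mathcal J$.

(c) The cases $j=4,5$ were just proved. For $j=3$, use (5.3) and the fact that $z\psi_3$ is odd.

(d) Apply Markov's inequality to the remainders in (5.3). After decreasing $c$, there is a set $B_0$, whose complement has Lebesgue measure at most $h^c$, with the following property. On $B_0$, the first and third remainders are pointwise $O(\epsilon h^c)$, and the second is pointwise $O(h^c)$. Fix $M\ge2$.

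*The case $j\le3$.* On $B=B_0\cap[-M,M]$, we have $\partial_jf/f-e_j\to0$ uniformly. By (5.3) and (5.4),
$$\int_{B^c}\frac{(\partial_jf)^2}f+\int_{B^c}e_j^21_{|z|\le\tau}f\le C\int_{|z|>M}e^{-cz^2}dz+o(1).$$
Letting $M\to\infty$ shows that $\partial_jf/f-e_j1_{|z|\le\tau}\to0$ in $L^2(f)$. Since also $P(|Z|>\tau)\to0$, the claim follows.

*The case $j=4,5$.* We must show that
$$\int\big(\partial_jf/f-e_j1_{(\tau,\ell^4]}\big)^2f=o(\nu(1+x)).$$
Put $z_M=(1-1/M)k\sqrt\ell$ and split the line into four sets.

1. On $B_0\cap[-z_M,z_M]$, we have $f\ge\phi/2\ge\epsilon h^{-c/M}$ and $|\partial_jf|\le C\ell\epsilon$. The contribution is $O(\epsilon\ell^3h^{c/M})$.
2. On $B_0\cap(z_M,\tau]$, we have $f\ge\epsilon q/2$ and $|\partial_jf|\le C(1+|\log x|)\epsilon q$. By (5.6), the contribution is at most $C(M^{-1}+\ell^{-1/4})\nu(1+x)$.
3. On $B_0\cap(\tau,\ell^4]$, (5.5) gives $f=\epsilon q(1+O(e^{-c\ell^{3/4}}))$, and $|e_j|\le C\sqrt\ell$. By (5.2), $\partial_jf/f-e_j\to0$ uniformly. The contribution is $o(\epsilon\ell^{-\alpha/2})$.
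4. On the remaining set $B$, we have $\int_B\bar q=O(\ell^{-4})$. So (5.4) gives $\int_B(\partial_jf)^2/f=O(\epsilon\ell^{-2})$. Also, $\int_{B_0^c\cap(\tau,\ell^4]}e_j^2f=O(\ell\epsilon h^c)$.

By (5.6), contributions 1, 3 and 4 are $o(\nu(1+x))$. Let $h\to0$ and then $M\to\infty$. ∎

## 6. Limit theorems

From now on, probabilities refer to the true parameter, and $E_{i-1}$ denotes conditioning on $\mathcal F_{(i-1)h}$, where $(\mathcal F_t)$ is the usual filtration of $X$. Let $\omega=1+x$ in (F) and (E), and $\omega=1+x+1/x$ in (E+).

**Lemma 8.** *We have $\mu(\{0\})=0$ and $\mu(\omega)<\infty$. If $\varphi$ is continuous on $(0,\infty)$ and $|\varphi|\le C\omega$, then, in probability,*
$$\mu_n(\varphi1_G)\to\mu(\varphi),\qquad\mu_n(\omega1_{G^c})\to0.$$
*Moreover, $\pi$ is not a point mass.*

*Proof.* For the convergences, it suffices to prove weak convergence of $\mu_n$ in probability, absence of an atom at zero, and asymptotic uniform integrability of $\omega$.

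In (F), paths are càdlàg and bounded on $[0,T]$, so Riemann sums converge. By Proposition 5(i) and the Markov property, $P(X_t=0)=0$ for every $t$. Hence $\mu(\{0\})=0$ a.s.

In (E), take $\lambda>0$ in (2.1). Then $v_t\le\lambda e^{-bt}$, and $\varphi_\lambda(x)=e^{-\lambda x}$ satisfies
$$\pi(\varphi_\lambda)=\exp\Big(-\int_0^\lambda\frac{az}{R(z)}dz\Big),\qquad |E_x\varphi_\lambda(X_t)-\pi(\varphi_\lambda)|\le\lambda e^{-bt}(x+a/b).$$
The function $az/R(z)$ tends to $a/b$ at zero and is asymptotic to $2a/(sz)$ at infinity. So $\pi$ has mean $a/b$, has no atom at zero, and is not a point mass.

The mean $EX_t=a/b+(X_0-a/b)e^{-bt}$ is bounded. The Markov property therefore gives
$$E\big(\mu_n(\varphi_\lambda)-\pi(\varphi_\lambda)\big)^2\le \frac{C_\lambda}n\sum_{j\ge0}e^{-bjh}\le\frac{C_\lambda'}T.$$
Thus $\mu_n\to\pi$ weakly in probability. Since $E\mu_n(x)\to\pi(x)$, we get $E\mu_n((x-M)^+)\to\pi((x-M)^+)$ for every $M$. This is uniform integrability of $x$.

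In (E+), choose $1<p<p'<2a/s$. Uniformly in $t$,
$$-\log Ee^{-\lambda X_t}=X_0v_t+\int_{v_t}^\lambda\frac{az}{R(z)}dz\ge\int_0^\lambda\min\Big(X_0,\frac{az}{R(z)}\Big)dz\ge p'\log\lambda-C.$$
Integrating the Laplace transform against $\lambda^{p-1}$ gives $\sup_tEX_t^{-p}<\infty$, a bound also found in [4]. This is uniform integrability of $1/x$. ∎

In particular, $J_n\to J$. The jump block of $\mathcal J(x)$ is positive definite for every $x>0$. In (E+), Jensen's inequality gives $\pi(1/x)\pi(x)>1$. So $J$ is positive definite.

Fix a deterministic threshold satisfying
$$\ell^{-1/4}\le\tau/\sqrt\ell-k_0\le4\ell^{-1/4}. \tag{6.1}$$
Let $\psi^0$ be $\psi$ at $\vartheta_0$, and put
$$\psi_{ni}=n^{-1/2}\big(\psi^0(x_i,Z_i)-E_{i-1}\psi^0(x_i,Z_i)\big).$$
Since $n\ge c/h$ and $N\ge c(h\ell)^{-\alpha/2}$, we have the deterministic bound $|\psi_{ni}|\le h^c$.

**Lemma 9.** *On the coordinates $\mathsf I$, we have $V_n=\sum_i\psi_{ni}+o_P(1)$ and $V_n\Rightarrow J^{1/2}\mathcal N$. In (F) the convergence is stable.*

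*Proof.* By Proposition 7(a),(d), the martingale $V_n-\sum\psi_{ni}$ has predictable variance
$$o(1)\,\mu_n(\omega)+O(\mu_n(\omega1_{G^c}))=o_P(1).$$
Lenglart's inequality gives the first claim.

By Proposition 7(b) and Lemma 8, $\sum E_{i-1}\psi_{ni}\psi_{ni}^\top\to J$. The Lindeberg condition holds because $|\psi_{ni}|\le h^c$. The martingale central limit theorem settles (E) and (E+).

In (F), the partial sums of conditional covariances converge likewise to $T^{-1}\int_0^t\mathcal J(X_{t'})\,dt'$. By Jacod's stable limit theorem [13, Theorem IX.7.28], with zero reference martingale, it suffices to show that
$$\sum_i\big|E_{i-1}[\psi_{ni}\Delta_iM]\big|\to0\quad\text{in probability} \tag{6.2}$$
for every square-integrable martingale $M$, where $\Delta_iM=M_{ih}-M_{(i-1)h}$.

By Cauchy–Schwarz, it is enough to check (6.2) for terminal values in a total subset of $L^2(\mathcal F_T)$. We take
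$$M_T=\exp\Big(-\sum_{j=1}^m\lambda_jX_{t_j}\Big),\qquad\lambda_j\ge0.$$
The sampling intervals that contain some $t_j$ contribute $O(h^c)$ in total.

Between consecutive $t_j$, formula (2.1) gives $M_t=Ye^{-A_t-C_tX_t}$. Here $Y\in[0,1]$ is known at the left endpoint, and $A_t,C_t\ge0$ are deterministic and Lipschitz. On the support of $\psi^0$, we have $x_i\in G$ and $|Z_i|\le\ell^4$. On that set,
$$\Delta_iM=-C_{(i-1)h}M_{(i-1)h}\sqrt{x_ih}\,Z_i+O(h^{1-o(1)}).$$
Since $E_{i-1}\Delta_iM=0$, Proposition 7(c) gives
$$|E_{i-1}[\psi_{ni}\Delta_iM]|=n^{-1/2}|E_{i-1}[\psi^0\Delta_iM]|\le n^{-1/2}h^{1/2+c}.$$
As $n=T/h$, (6.2) follows. ∎

## 7. Proof of Theorem 1

### Uniform estimates near the true parameter

Let $\mathcal U$ be the convex set of $\vartheta$ with $a>0$ and
$$a+1/a+|b|\le a_0+1/a_0+|b_0|+1,\qquad |s-s_0|,\ |\rho-\rho_0|,\ |\alpha-\alpha_0|\le2/\ell.$$
The corresponding $\theta$ stay in a fixed compact subset of $\Theta$. A threshold satisfying (6.1) is admissible throughout $\mathcal U$.

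Let $S_\vartheta=\sqrt nD_n\nabla_\vartheta\log p_\vartheta$, with $D_n$ now frozen at $\vartheta_0$. Passing from the $\psi$ and $S$ of Proposition 7 to $\psi^0$ and $S_\vartheta$ multiplies them by matrices $\mathrm{Id}+o(1)$. These matrices do not depend on $x$ and mix only coordinates 4 and 5. The derivatives of $\mathcal J(x)$ in $(s,\alpha)$ are $O(1+x)$, except in the entry $(1,1)$, where they are $O(1/x)$.

Hence, uniformly for $\vartheta\in\mathcal U$ and $x\in G$,
$$E_\vartheta[\psi^0S_\vartheta^\top]=\mathcal J_{\vartheta_0}(x)+o(1+x), \tag{7.1}$$
with an additional $o(1/x)$ in the entry $(1,1)$ only. On the coordinates $\mathsf I$, Proposition 7 also gives, for all $x>0$,
$$E_\vartheta[S_\vartheta S_\vartheta^\top]=\big(\mathcal J_{\vartheta_0}(x)+o(\omega)\big)1_G+O(\omega)1_{G^c}. \tag{7.2}$$

### Differentiability in quadratic mean

Write $u=u_n$. Let $p_{i,t}$ be the transition density from $x_i$ at the parameter $\vartheta_0+tD_nu$. Put
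$$H_i^2=\int(\sqrt{p_{i,1}}-\sqrt{p_{i,0}})^2.$$
Regard $\chi_i=u^\top\psi_{ni}$ as a function of the endpoint of the transition.

We have $H_i^2\le\frac14\int_0^1\!\int\dot p_{i,t}^2/p_{i,t}\,dt$. To see this, apply Cauchy–Schwarz to the $t$-derivative of $\sqrt{p_{i,t}+\varepsilon}$ and let $\varepsilon\downarrow0$. So (7.1), (7.2), Proposition 7(b) and Lemma 8 give
$$\sum H_i^2\le\tfrac14u^\top Ju+o_P(1),$$
$$\sum\int\chi_i(p_{i,1}-p_{i,0})=u^\top Ju+o_P(1),\qquad \sum\int\chi_i^2p_{i,0}=u^\top Ju+o_P(1).$$
Now use the identity $2\sqrt{p_0}(\sqrt{p_1}-\sqrt{p_0})=p_1-p_0-(\sqrt{p_1}-\sqrt{p_0})^2$. Since $|\chi_i|\le Ch^c$,
$$\int\Big(\sqrt{p_{i,1}}-\sqrt{p_{i,0}}-\tfrac12\chi_i\sqrt{p_{i,0}}\Big)^2=(1+O(h^c))H_i^2-\tfrac12\int\chi_i(p_{i,1}-p_{i,0})+\tfrac14\int\chi_i^2p_{i,0}.$$
The sum over $i$ is at most $(\frac14-\frac12+\frac14)u^\top Ju+o_P(1)$, so it tends to zero in probability. In particular, $\sum H_i^2=\frac14u^\top Ju+o_P(1)$.

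### The likelihood expansion

We finish with Le Cam's standard argument. Put $Y_i=\sqrt{p_{i,1}/p_{i,0}}\,(X_{ih})-1$. We have just shown that $\sum E_{i-1}(Y_i-\chi_i/2)^2\to0$. Also, $E_{i-1}Y_i=-H_i^2/2$.

Lenglart's inequality and $|\chi_i|\le Ch^c$ give $\max|Y_i|\to0$ in probability, and
$$\sum Y_i=\tfrac12\sum\chi_i-\tfrac18u^\top Ju+o_P(1),\qquad \sum Y_i^2=\tfrac14u^\top Ju+o_P(1).$$
The log-likelihood ratio is therefore
$$2\sum\log(1+Y_i)=\sum\chi_i-\tfrac12u^\top Ju+o_P(1).$$
Lemmas 8 and 9 complete the proof. ∎

## 8. Proofs of Theorem 2 and the Corollary

**The preliminary estimates.** On $\{x_i\in G\}$, (5.3) gives $E_{i-1}[Z_i^21_{|Z_i|\le\ell}]=s_0+O(h^c)$. The summands are bounded by $\ell^2$, and $\mu_n(G)\to1$. So $\tilde s-s_0=O_P(h^c)$.

Let $z\in\{\ell^3,2\ell^3\}$. By (5.1) and (5.3), the compensator of $\mathsf C(z)$ is
$$\gamma_0z^{-\alpha_0}\,\textstyle\sum'(x_ih)^{1-\alpha_0/2}\,\big(1+O(\ell^{-3})\big).$$
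By Lemma 8, it has exact order $Th^{-\alpha_0/2}\ell^{-3\alpha_0}$ in probability. This exceeds $h^{-1/2}$ for small $h$. The martingale part of $\mathsf C(z)$ therefore has relative size $O_P(h^{1/4})$. It follows that
$$\tilde\alpha-\alpha_0=O_P(\ell^{-3}),\qquad \log(\tilde\gamma/\gamma_0)=O_P(\ell^{-2}),\qquad \tilde\rho-\rho_0=O_P(\ell^{-2}). \tag{8.1}$$

**The threshold.** With probability tending to one, $\tau$ is one of the three deterministic values
$$\ell^{1/4}\big(\lceil\ell^{1/4}k_0\rceil+j\big),\qquad j=1,2,3.$$
Each satisfies (6.1). The expression $J^{-1}V_n$ does not involve $\tau$. So it suffices to prove the theorem for a deterministic threshold satisfying (6.1).

**Regimes (E) and (E+).** Let $\tilde\psi$ be $\psi^0$ with its first coordinate multiplied by $x/(x+\iota)$. It is a fixed invertible linear transform of $g$. Thus (2.2), at $\vartheta=\vartheta_0+D_nu$, is equivalent to $\mathcal E(u)=0$, where
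$$\mathcal E(u)=n^{-1/2}\sum_i\Big[\tilde\psi(x_i,Z_i)-\int\tilde\psi(x_i,z)f_{\vartheta_0+D_nu}(x_i,z)\,dz\Big].$$
By Proposition 7(b) and Lemma 8, $\mathcal E(0)=O_P(1)$. By Lemma 9, its coordinates in $\mathsf I$ equal $V_n+o_P(1)$.

By (7.1) and Lemma 8, uniformly on $D_n^{-1}(\mathcal U-\vartheta_0)$,
$$\nabla\mathcal E(u)=-\mu_n\big(E_\vartheta[\tilde\psi S_\vartheta^\top]\big)\to-\tilde J\quad\text{in probability}.$$
In (E+), $\tilde J=J$. In (E), $\tilde J$ is block-diagonal, with lower block $J$ and drift block
$$\frac1{s_0}\int\begin{pmatrix}1/(1+x)&-x/(1+x)\\-1&x\end{pmatrix}\pi(dx).$$
The determinant of the drift block is $s_0^{-2}\big(\pi(\frac1{1+x})\,\pi(1+x)-1\big)>0$. So $\tilde J$ is invertible.

The map $u\mapsto u+\tilde J^{-1}\mathcal E(u)$ therefore has Lipschitz constant $o_P(1)$ on the convex set $D_n^{-1}(\mathcal U-\vartheta_0)$. This set eventually contains any fixed ball about zero. With probability tending to one, the map sends the closed ball of radius $2|\tilde J^{-1}\mathcal E(0)|$ into itself. It then has exactly one fixed point in $D_n^{-1}(\mathcal U-\vartheta_0)$, and this point satisfies
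$$\hat u=\tilde J^{-1}\mathcal E(0)+o_P(1).$$

By (8.1) and the bound on $\tilde s$, the following hold with probability tending to one. This root lies in the search region of Step 3. Every other root in that region lies outside $\mathcal U$, and so has a larger value of $a+1/a+|b|$. Hence $\hat\vartheta_n=\vartheta_0+D_n\hat u$. Restricting to $\mathsf I$ gives the theorem.

**Regime (F).** Only the last three coordinates $\mathcal E_{\mathsf I}$ are used. The first two coordinates of $u$ are frozen at the constant vector $u^*=\sqrt T\,(1-a_0,-b_0)$. The point $(a,b)=(1,0)$ satisfies the constraint defining $\mathcal U$.

By (7.1), the derivatives of $\mathcal E_{\mathsf I}$ in the two drift coordinates tend to zero uniformly. Hence
$$\mathcal E_{\mathsf I}(u^*,0)=\mathcal E_{\mathsf I}(0)+o_P(1)=V_n+o_P(1).$$
The derivative in the remaining coordinates tends uniformly to $-J$. The same contraction argument completes the proof of Theorem 2. ∎

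**Proof of the Corollary.** The displayed inequality is the local asymptotic minimax theorem for LAMN families ([14]; [12, Chapter 7]). It applies by Theorem 1.

Let $u_n\to u$. By contiguity, Le Cam's third lemma and Theorem 2,
$$D_n^{-1}(\hat\vartheta_n-\vartheta_0)-u_n\Rightarrow J^{-1/2}\mathcal N\qquad\text{under }P^n_{\vartheta_0+D_nu_n}.$$
So the risk of $\hat\vartheta_n$ converges uniformly on bounded sets of $u$, and equality is attained.

The Schur complement of the $\rho$-entry in the jump block of $J$ is $J_*$. This gives the limit for $\hat\alpha$. The limit for $\hat\sigma^2$ comes from the middle block of $\mathcal J$. Finally,
$$\log\delta=\rho+\tfrac\alpha2(\log\ell-\ell)+\log(\alpha/c_\alpha),$$
which gives the expansion of $\hat\delta$. ∎
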